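\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\n}{{\bf n}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}\ }

\begin{document}
\title{\bf On the Structure of Optimal Dynamic Blocking Strategies
with Large Construction Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fire spreads in the plane with unit speed. Barriers are built at speed $\sigma$, so as to minimize the burned area plus a multiple $c_0\ge0$ of their length. The existence theory allows optimal barriers with infinitely many components, and with walls that only delay the fire. We prove that neither occurs when $\sigma$ exceeds a universal multiple of the ratio between the perimeter of the smooth initial set and the reach of its boundary. For every $c_0\geq0$, an optimal barrier then consists of finitely many disjoint Lipschitz Jordan curves, which are ${\mathcal C}^1$ outside a finite set. In particular, for a circular fire and large $\sigma$, the barrier found by Bressan and Wang is optimal among all admissible barriers.
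\end{abstract}

\section{Introduction}

We study the model of fire confinement proposed in \cite{B}. A fire starts on a set $R_0\subset\R^2$ and moves with unit speed in every direction, while walls are built to contain it. We write $m_1$ for length and $m_2$ for area, and assume
\begin{itemize}
\item[{\bf (A1)}] {\it The set $R_0$ is nonempty, bounded and open, with ${\mathcal C}^3$ boundary of length $L$. Each boundary point is touched by a disc of radius $\rho$ contained in $R_0$, and by one contained in the complement.}
\end{itemize}

\begin{definition}
A {\bf barrier} $\Gamma$ is a countable disjoint union of compact, connected, rectifiable sets, with $m_1(\Gamma)<\infty$. We call $R^\Gamma(t)$ the set of endpoints of paths of length $\le t$ which start in $R_0$ and avoid $\Gamma$, and set $R^\Gamma_\infty\doteq\bigcup_{t>0}R^\Gamma(t)$. The barrier is {\bf admissible}, for the construction speed $\sigma$, if
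\begin{equation}\label{adm}
m_1\bigl(\Gamma\cap\ov{R^\Gamma(t)}\bigr)\le\sigma t\qquad\hbox{for all }t\ge0.
\end{equation}
\end{definition}

\noindent{\bf (OP) Optimization Problem.} Given $c_0\ge0$, minimize
\[
\J(\Gamma)\doteq m_2(R^\Gamma_\infty)+c_0\,m_1(\Gamma)
\]
over all admissible barriers.
\medskip

The fire can be confined if $\sigma>2$ \cite{B}. For recent results on slower speeds we refer to \cite{BZ,BT,S}. Optimal barriers were constructed in \cite{BDL,DLR}, as countable unions of rectifiable continua. On the other hand, the necessary conditions in \cite{B,BW3,W} take as a starting point a barrier made of finitely many arcs. Whether optimal barriers have this form is a basic open question of the theory \cite{Brev,BC}. Bressan and Chiri \cite{BC} proved that they are nowhere dense.

A related question concerns {\it delaying walls}, which are eventually reached by the fire on both sides. These are useful in a half plane version of the problem \cite{KK}, but are expected to be absent when the construction is fast enough; see the introduction of \cite{BZ}. When $R_0$ is a disc and $c_0=0$, Bressan and Wang \cite{BW4} showed that the best simple closed curve consists of a circular arc and two logarithmic spirals. Their result does not compare this curve with barriers containing delaying walls.

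We settle these questions for large construction speeds, with no a priori assumption on the barrier.

\begin{theorem}\label{t:1}
There is a universal constant $C_0$ with the following property. Let {\bf (A1)} hold, and let $\sigma\ge C_0L/\rho$. Then, for every $c_0\ge0$ and every optimal barrier $\Gamma$, there is a bounded open set $F\supset R_0$ such that
\begin{itemize}
\item[(i)] $\partial F$ is an optimal barrier. It is the union of finitely many disjoint Lipschitz Jordan curves, which are ${\mathcal C}^1$ outside a finite set.
\item[(ii)] $\ov{R^\Gamma_\infty}=\ov F$, and $\Gamma\cap\ov F=\partial F$ up to a set of zero length. Thus $\Gamma$ has no delaying walls. If $c_0>0$, then $\Gamma=\partial F$ up to a set of zero length.
\item[(iii)] If $c_0\le L/\sigma$, then $\partial F$ is a normal graph over $\partial R_0$, of height at most $2L/\sigma$.
\end{itemize}
\end{theorem}

When $c_0=0$, walls that the fire never touches are free, hence nothing can be said about $\Gamma\setminus\ov F$. Combining (iii) with \cite{BW4}, one obtains

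\begin{corollary}
Let $R_0$ be a disc, $c_0=0$ and $\sigma\ge2\pi C_0$. Then the barrier of \cite{BW4}, made of a circular arc and two logarithmic spirals, minimizes the burned area among all admissible barriers.
\end{corollary}

The constant $C_0$ is not computed. Our proof does not cover smaller speeds, or initial sets with corners.

There are two main difficulties. The first is that removing a wall changes the time at which the other walls are reached. We overcome it by moving each wall, along the normals to $\partial R_0$, essentially to the distance equal to the time when it is touched. This turns an arbitrary barrier into a competitor for a relaxed problem, where time is simply the distance from $R_0$ and steep walls are artificially cheap. We then show that relaxed minimizers never use the cheap walls.

The second difficulty arises when $c_0=0$. A unit of wall is then worth roughly the time that remains before the fire is enclosed, and this tends to zero. The estimates must therefore be propagated through infinitely many scales.

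The paper is organized as follows. Section~\ref{s:2} introduces the relaxed problems. In Section~\ref{s:3} we show that a minimizer wastes only a small fraction of its resources, at every scale. Section~\ref{s:4} determines the rate at which length can be traded for area. This is a quantitative form of the ``value of time'' of \cite{BW3}, which requires no regularity. In Section~\ref{s:5} we prove that relaxed minimizers have Lipschitz boundary. Section~\ref{s:6} returns to {\bf (OP)} and shows that there are finitely many corners.

\section{Two relaxed problems}\label{s:2}

Rescaling space and time, we assume $L=\sigma$. The hypothesis of the theorem then says that $\kappa\doteq1/\rho$ is small. Each component of $\partial R_0$ has length at least $2\pi/\kappa$. Hence $\sigma\ge2\pi/\kappa$, and there are at most $\kappa\sigma$ components. By $C,c$ we denote positive universal constants. By $o(1)$ we denote a quantity that tends to zero with $\kappa$, uniformly in all other data.

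Let $d$ be the signed distance from $\partial R_0$, positive outside $R_0$, and let $\n=\nabla d$. On $\{|d|<\rho/2\}$ we use the coordinates $(x,y)\mapsto x+y\,\n(x)$, where $\partial R_0$ is parameterized by arc length. The metric is $j^2dx^2+dy^2$, with $j=1+k(x)y$ and $|k|\le\kappa$. The lines $x=$ const.\ are called {\it rays}, and $\pi$ is the projection along them.

For sets of finite perimeter we refer to \cite{AFP,M}. Let $F\supset R_0$ be such a set, with perimeter $P(F)$ and outer normal $\nu$. On the reduced boundary $\partial^*F$ we write $a=\nu\cdot\n$ and $b=\nu\cdot\n^\perp$. A point is a {\it ceiling} if $a>0$ and a {\it floor} if $a<0$. Fix $\delta=10^{-3}$ and define
\[
\psi(z,\nu)\doteq\max_{\xi\in{\mathcal K}(z)}\xi\cdot\nu,\qquad
{\mathcal K}\doteq\bigl\{\xi\,;\ |\xi|\le1,\ \ \xi\cdot\n\ge\tfrac12,\ \ |\xi\cdot\n^\perp|\le\delta\bigr\}.
\]
Then $\psi\le1$, with equality precisely when $a>0$ and $|b|\le\delta$. Moreover
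\begin{gather}
\psi\le a+\delta|b|\quad\hbox{if }a\ge0,\qquad \psi=\tfrac a2+\delta|b|\quad\hbox{if }a\le0,\label{psi}\\
c\,(1-a)\le\psi-a\le1-a.\label{exc}
\end{gather}
We call $X_F$ the positive measure $(\psi-a)\,dm_1$ on $\partial^*F$, and set
\[
\vp_F(t)\doteq\int_{\partial^*F\cap\{d\le t\}}\psi\,dm_1,\quad X_F(t)\doteq X_F(\{d\le t\}),\quad
K_F(t)\doteq\int_{F\cap\{0<d<t\}}\Delta d.
\]
Let $\lambda_F(t)$ be the length of the trace of $F$ on $\{d=t\}$, taken from above. For a.e.\ $t$ this slice is a finite union of arcs. We call $N_F(t)$ the number of their endpoints. The divergence theorem, applied to $\n$, gives
\begin{equation}\label{id}
\vp_F(t)=\sigma-\lambda_F(t)+K_F(t)+X_F(t),\qquad |K_F'|\le2\kappa\lambda_F .
\end{equation}
If $F\subset\{d\le3\}$, then (\ref{exc}) and the coarea formula yield
\begin{equation}\label{per}
\begin{split}
P(F;\{d>t\})&\le\lambda_F(t)+2\kappa\int_t^3\lambda_F+C X_F(\{d>t\}),\\
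\Bigl(\int_t^3N_F\Bigr)^2&\le C\,P(F;\{d>t\})\,X_F(\{d>t\}).
\end{split}
\end{equation}

We use two relaxed problems, according to the size of $c_0$. The universal constants $A\ge10$ and $\ve\le1/10$ will be fixed in Lemma~\ref{l:53}, whose proof does not use Sections~\ref{s:3} and~\ref{s:4}. The constant $\gamma\in\,]0,1[$ is fixed in Lemma~\ref{l:22}. The bound on $\kappa$ is chosen last.

\medskip\noindent{\bf (RP1)} For $c_0\le A$, minimize $\F(F)\doteq m_2(F)+c_0\,\vp_F(3)$ among the sets $R_0\subset F\subset\{d\le3\}$ such that $\vp_F(t)\le\sigma t$ for $0\le t<3$.

\medskip\noindent{\bf (RP2)} For $c_0>A$, minimize among all sets $F\supset R_0$
\[
\G(F)\doteq m_2(F)+c_0\bigl[P(F)-\ve D(F)+\ve\gamma V(F)\bigr],
\]
where
\[
D(F)\doteq\int_{\partial^*F\cap\{d\le3\}}(1-\psi)\,dm_1,\qquad V(F)\doteq\sup_{0\le t<3}\bigl(\vp_F(t)-\sigma t\bigr)_+ .
\]

Both problems have minimizers. The set $\{d<2\}$ is a competitor. In (RP1), perimeters are bounded by (\ref{id})--(\ref{per}). In (RP2) they are bounded by the cost, and an unbounded set is improved by intersecting it with a large disc. The integrands of $X_F$ and of $P-\ve D$ are nonnegative, convex in $\nu$ and lower semicontinuous in $z$. Moreover, $L^1$ convergence of the sets implies convergence of $\lambda_F(t)$ for a.e.\ $t$, along a subsequence. Reshetnyak's theorem and (\ref{id}) thus give the lower semicontinuity of the costs and the closedness of the constraint.

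Now let $\Gamma$ be an admissible barrier with $\J(\Gamma)<\infty$. Set $E=R^\Gamma_\infty$ and $T(z)=\inf\{t\,;\ z\in R^\Gamma(t)\}\ge d(z)$. The sets $R^\Gamma(t)$ are analytic, hence measurable. Almost every ray, and almost every level curve of $d$, meets $\Gamma$ at finitely many points. Between these points, $T$ is either 1-Lipschitz or identically infinite. By (\ref{adm}) at $t=0$ we have $m_1(\Gamma\cap\ov{R_0})=0$. Hence $T(x,0+)=0$ for a.e.\ $x$.

\begin{lemma}\label{l:21}
If $c_0\le A$, there is a competitor $F$ for {\rm(RP1)} with $\F(F)\le\J(\Gamma)$. On a.e.\ ray, the lowest point $(x,y_*)$ of $\partial^*F$ satisfies $T(x,y)=y$ for a.e.\ $y<y_*$, and belongs to $\Gamma$ if $y_*<3$.
\end{lemma}

\noindent{\bf Proof. 1.} Put $\Gamma_t=\Gamma\cap\ov{R^\Gamma(t)}$ for $t<3$, and
$\Gamma_3=(\Gamma\cap\{d\le3\})\cup(E\cap\{d=3\})$.
If $(x,3)\in E$, the ray stays in $E$ until it meets $\Gamma$ at some height $y$, or until it reaches the height $3+2A$. In the first case $\int_3^yj+c_0j(x,y)\ge c_0j(x,3)$. In the second, $\int_3^{3+2A}j\ge c_0j(x,3)$. Integrating in $x$ we find
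\begin{equation}\label{cut}
m_2(E\cap\{d<3\})+c_0\,m_1(\Gamma_3)\le\J(\Gamma).
\end{equation}

\step2 For $0<y<3$, define a modified time $u(x,y)\in[y,\infty]$ by
\[
u+\tfrac\kappa2u^2=y+\tfrac\kappa2y^2+2(T-y).
\]
Then $u=y$ if and only if $T=y$, and $T\le u$ wherever $u<3$. The barrier divides a.e.\ ray into finitely many intervals $]y_i,y_{i+1}[\,\subset\,]0,3[$. Summing over those contained in $E$, we define
\[
M(x,t)\doteq\sum_i\bigl({\bf 1}_{\{t>u(x,y_i+)\}}-{\bf 1}_{\{t>u(x,y_{i+1}-)\}}\bigr),
\]
\[
F\doteq R_0\cup\bigl\{(x,t)\,;\ 0<t<3,\ M(x,t)\ge1\bigr\}.
\]
Thus $M$ counts, with sign, the fronts present on a ray at a given time. Since $\partial_yT\le1$, we have $(1+\kappa u)\partial_yu\le1+\kappa y$. As $u\ge y$ and $k\le\kappa$, this implies $j(x,u)\,\partial_yu\le j(x,y)$ where $u<3$. Therefore
\[
\int_0^3M_+\,j(x,t)\,dt\le\int_{\{u<3\}}j(x,u)(\partial_yu)_+\,dy\le\int_0^3{\bf 1}_E\,j(x,y)\,dy .
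\]
Hence $m_2(F)\le m_2(E\cap\{d<3\})$.

\step3 Fix $t\le3$. Let $\mu$ be the image under $\pi$ of the length measure on $\Gamma_t$, and let $n(x)$ be the number of points of $\Gamma_t$ on the ray through $x$. We claim that
\begin{equation}\label{var}
\pi_\#\bigl(|D_x{\bf 1}_F|\llcorner\{0<y<t\}\bigr)\le30\,\mu .
\end{equation}
This is a variant of the estimate on the curl of an SBV gradient in \cite{CGP}. We give a direct proof.

Let $|g|\le1$, and set $U(x,y)=\int_0^{\min\{u,t\}}g$. Along a.e.\ ray and a.e.\ level curve, $U$ is 4-Lipschitz between consecutive points of $\Gamma_t$. The integral $\int_0^tM(x,\cdot)g$ is the sum of the increments of $U(x,\cdot)$ over its intervals of continuity.

For $h>0$ consider $Z(y)=U(x+h,y)-U(x,y)$. This function vanishes at $y=0$ and $y=3$, has at most $n(x)+n(x+h)$ jumps, and is 8-Lipschitz between them. Moreover $|Z|\le4h$ outside a set of heights of measure at most $\mu([x,x+h])$. Adding the increments of $Z$ over its intervals of continuity, and taking the supremum over $g$, we obtain
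\[
\int_0^t|M(x+h,\cdot)-M(x,\cdot)|\le8h\bigl(n(x)+n(x+h)\bigr)+8\mu([x,x+h]).
\]
The same bound holds for ${\bf 1}_F$, because $M$ is integer valued. Since $(1-3\kappa)\,n\,dx\le\mu$, dividing by $h$ and letting $h\to0$ gives (\ref{var}). The number of jumps of ${\bf 1}_F$ along a ray is also integrable in $x$. Hence $F$ has finite perimeter.

\step4 Let $\mu^*$ be the image under $\pi$ of the measure $\psi\,dm_1$ on $\partial^*F\cap\{d<t\}$. When $t=3$, we include the part on $\{d=3\}$. We claim that $\mu^*\le\mu$. The singular part of $\mu^*$ comes from the points where $a=0$. By (\ref{psi}) and (\ref{var}), it is bounded by $30\delta\mu$. It remains to compare the densities on a typical ray.

Let $y_*\le3$ be the largest height below which $T=y$ a.e. If $y_*<3$, then $(x,y_*)\in\Gamma$, and $M$ drops from 1 to 0 at $y_*$. In all cases $(x,y_*)$ is the lowest point of $\partial^*F$ on the ray. Suppose that it is the only point counted in $\mu^*$. It belongs to $\Gamma_t$, and two rectifiable sets have the same tangent at a.e.\ common point. The inequality then follows from $\psi\le1$.

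Otherwise, the counted points consist of $p\ge1$ ceilings and at least $p/2$ floors. Each ceiling below height 3 is produced by the upper end of an interval $]y_i,y_{i+1}[\,\subset E$, at which $u<t$. A ceiling at height 3 is produced by an upper end at which $u\ge3$. These ends are distinct points of $\Gamma_t$. Hence the density $\mu'$ of $\mu$ is at least $(1-3\kappa)p$. By (\ref{psi}) and (\ref{var}), the density of $\mu^*$ is at most
\[
(1+3\kappa)p-\tfrac14(1-3\kappa)p+30\delta\mu'\le\mu'.
\]
This proves the claim. By (\ref{adm}) and right continuity, $\vp_F(t)\le\sigma t$ for $t<3$. Moreover $\vp_F(3)\le m_1(\Gamma_3)$. Together with (\ref{cut}) and step 2, this gives $\F(F)\le\J(\Gamma)$.\qed

\begin{lemma}\label{l:22}
For a universal $\gamma>0$, the burned set $E$ satisfies
\[
\G(E)\le\J(\Gamma)-(1-\ve)\,c_0\,m_1(\Gamma\setminus\partial^*E).
\]
\end{lemma}

\noindent{\bf Proof.} The function ${\bf 1}_E$ is constant on segments that avoid $\Gamma$. By slicing, $E$ has finite perimeter and $\partial^*E\subset\Gamma$ up to a null set. It suffices to show that
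$V(E)\le C\bigl[D(E)+m_1(\Gamma\setminus\partial^*E)\bigr]$.

Split $\partial^*E\cap\{d\le t\}$ into three parts. The points where $a\le0$ or $|b|\ge2\delta$ have total length at most $CD(E)$. Among the other points, those which are the first point of $\Gamma$ on their ray lie in $\ov{R^\Gamma(t)}$. They have length at most $\sigma t$. Each remaining point is a ceiling, and the preceding point of $\Gamma$ on its ray is either a floor or a point of $\Gamma\setminus\partial^*E$. By the area formula, this last part has length at most $C[D(E)+m_1(\Gamma\setminus\partial^*E)]$.\qed

\section{Estimates up to the terminal time}\label{s:3}

In this section and the next, $c_0\le A$ and $F$ is a minimizer for (RP1). We omit the subscript $F$. Let $\tau$ be the essential supremum of $d$ on $F$. We introduce the unused budget $S$, and the time $s$ that would ideally be needed to complete the barrier:
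\begin{equation}\label{sdef}
S(t)\doteq\sigma t-\vp(t)\ge0,\qquad s(t)\doteq\frac{\lambda(t)-S(t)}\sigma=1-t+\frac{K(t)+X(t)}\sigma .
\end{equation}
We also set $v=c_0+s$ and
\[
\A(t)\doteq\int_t^3\lambda+c_0\bigl[K(3)-K(t)+X(3)-X(t)\bigr],\qquad \cL(t)\doteq\A(t)-\frac{\sigma s(t)^2}2 .
\]
By (\ref{id}),
\begin{equation}\label{togo}
\F(F)=m_2(F\cap\{d<t\})+c_0\bigl[\vp(t)+\lambda(t)\bigr]+\A(t),\qquad \A(t)\ge\frac12\int_t^3\lambda .
\end{equation}
If $s(t)\le0$ for some $t<\tau$, then $F\cap\{d<t\}$ is a competitor with smaller cost. Hence $0<s\le2$ on $[0,\tau[$. On this interval
\begin{equation}\label{dL}
-d\cL=S\,dt+v\,(dX+dK),
\end{equation}
where at a jump $v$ stands for the mean of its one-sided limits.

The quantity $\cL$ measures the loss with respect to an ideal strategy. If $\beta\sigma$ endpoints of the front are advanced at equal speeds, the loss is about $\beta^2\sigma v^2/4$ when $c_0=0$. The next lemma shows that one can do slightly better. The strict gain will absorb the errors made at each scale.

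\begin{lemma}\label{l:31}
Fix $\beta>0$ sufficiently small, and then let $\kappa$ be sufficiently small. For $t=0$, and for a.e.\ $t<\tau$ such that $N(t)\le\beta\sigma$, one has
\begin{equation}\label{good}
\cL(t)\le0.999\,\frac{\beta^2\sigma}4\,v(t)^2 .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} We keep $F\cap\{d<t\}$ and construct a new continuation. Cut each closed curve contained in the slice at one point. Then use the budget $S(t)$ to shorten the resulting arcs, by building walls on $\{d=t\}$. Adding degenerate arcs if needed, we are left with $n$ arcs of total length $\sigma s$, where $2n=(1+o(1))\beta\sigma$ and $s=s(t)$.

We compute in the flat metric determined by arc length on $\{d=t\}$. This changes lengths and areas by a factor $1+O(\kappa)$. Accordingly, we build walls at the rate $\sigma'=(1-C\kappa)\sigma$.

Suppose that $N'$ endpoints share equally a construction rate $\sigma''\geq N'$. Then the corresponding arcs shrink at the total rate $\sqrt{\sigma''^2-N'^2}$. We call {\it waste} the difference $\sigma''-\sqrt{\sigma''^2-N'^2}$. When $N'/\sigma''=O(\beta)$, it equals $(1+O(\beta^2))N'^2/2\sigma''$.

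Put the $\lfloor n/100\rfloor$ shortest arcs in a first group, and all others in a second group. Assign the rate $0.03\sigma'$ to the first and $0.97\sigma'$ to the second, shared equally among the surviving endpoints. When a group disappears, the other one receives the entire rate. Up to factors $1+O(\beta^2)+o(1)$, the following holds. The first group disappears within time $s/3$, and both disappear within time $s$. The total waste $e(t')$ at time $t+t'$ is at most $\beta^2\sigma/2$ times
\[
\frac{0.01^2}{0.03}+\frac{0.99^2}{0.97}<1.0138\quad\hbox{while both groups survive},
\]
and at most $\beta^2\sigma/2$ times $0.99^2=0.9801$ afterwards.

The length of the front at time $t+t'$ is $\sigma s-\sigma't'+\int_0^{t'}e$. Truncating the new set at height 3, if necessary, only lowers its cost. By (\ref{togo}) and the minimality of $F$,
\[
\cL(t)\le\int_0^s(c_0+s-t')\,e(t')\,dt'+\bigl(C\beta^4+o(1)\bigr)\sigma v^2 .
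\]
Both $\frac59\cdot1.0138+\frac49\cdot0.9801$ and $\frac13\cdot1.0138+\frac23\cdot0.9801$ are less than $0.9989$. Since $s^2/2+c_0s\le v^2/2$, this yields (\ref{good}).\qed

\begin{lemma}\label{l:32}
For all $t<\tau$ one has $\cL(t)\le o(1)\,\sigma v(t)^2$.
\end{lemma}

\noindent{\bf Proof. 1.} Fix a small $\beta$, and put $\Theta=0.9995$. It suffices to prove that $\cL\le\Theta\beta^2\sigma v^2/4$ when $\kappa$ is small. If this fails, let $t_1$ be the infimum of the times where it fails. By Lemma~\ref{l:31} and right continuity, $t_1>0$ and $\cL(t_1)\ge\Theta\beta^2\sigma v_1^2/4$, where $v_1=v(t_1)$.

Put $h=10^{-5}v_1$, and consider times $t\ge0$ in $[t_1-2h,t_1[$. There $\A(t)\le\sigma v(t)^2$. By (\ref{id}) and (\ref{togo}), the variation of $K$ after time $t$ is $o(\sigma v(t))$. Hence (\ref{sdef}) and (\ref{dL}) give
\begin{gather}
v(t)\le v_1+(t_1-t)+o(v_1),\label{v1}\\
\cL(t)\ge\cL(t_1)+\int_t^{t_1}S+\Bigl(\inf_{[t,t_1]}v\Bigr)\bigl[X(t_1)-X(t)\bigr]-o(\sigma v_1^2).\label{L1}
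\end{gather}
In particular $\cL(t)\geq \cL(t_1)-o(\sigma v_1^2)$. By the choice of $t_1$, this forces $v(t)\ge(1-o(1))v_1$. By (\ref{v1}), it also shows that (\ref{good}) fails at all these times. Therefore $t_1>2h$, and $N>\beta\sigma$ a.e.\ on $[t_1-2h,t_1]$.

\step2 By (\ref{L1}), there is $t_2\in[t_1-2h,t_1-h]$ with $S(t_2)\le C\beta^2\sigma v_1$. The definition of $\psi$ implies
\[
\psi-a\ge\beta|b|-\bigl(1-\sqrt{1-\beta^2}\bigr)a .
\]
We integrate this over $\partial^*F\cap\{t_2<d\le t_1\}$. Here $\int|b|=\int N\,dt\ge\beta\sigma(t_1-t_2)$, while $\int a\le\vp(t_1)-\vp(t_2)\le\sigma(t_1-t_2)+S(t_2)$. Hence
\[
X(t_1)-X(t_2)\ge(1-C\beta^2)\,\frac{\beta^2\sigma}2\,(t_1-t_2).
\]
Put $\ell=(t_1-t_2)/v_1\in[10^{-5},2\cdot10^{-5}]$. Using (\ref{v1})--(\ref{L1}) at $t=t_2$, we obtain
\[
\Theta(1+\ell)^2\ge\Theta+2\ell(1-C\beta^2)-o(1).
\]
Since $\Theta(1+\ell/2)<0.9999$, this is impossible for $\beta$ and $\kappa$ small.\qed

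\begin{lemma}\label{l:33}
One has $\tau=1+o(1)$ and $\vp(\tau)=\sigma\tau$. Moreover, setting $w(t)\doteq c_0+\tau-t$, for every $t\in[0,\tau]$ one has
\[
X(\{d\ge t\})\le o(1)\,\sigma w(t),\qquad\int_t^\tau\bigl|\lambda(t')-\sigma(\tau-t')\bigr|\,dt'\le o(1)\,\sigma w(t)^2 .
\]
\end{lemma}

\noindent{\bf Proof.} Let $t<\tau$, write $s=s(t)$ and $v=v(t)$, and assume $t+s\le3$. By Lemma~\ref{l:32}, the variation of $K$ after time $t$ is $o(\sigma v)$. Hence, for $t\le t'<3$,
\begin{equation}\label{lam}
\lambda(t')=\sigma(t+s-t')+\bigl[X(t')-X(t)\bigr]+S(t')+o(\sigma v).
\end{equation}
Inserting this in the definition of $\A(t)$, and using Lemma~\ref{l:32} again, we find
\begin{equation}\label{star}
\int_t^{t+s}\bigl[X(t')-X(t)+S(t')\bigr]dt'+\int_{t+s}^3\lambda+c_0\bigl[X(3)-X(t)\bigr]=o(\sigma v^2).
\end{equation}
If $s\le c_0$, then $X(3)-X(t)=o(\sigma v)$. If $s>c_0$, then $X(t+s/2)-X(t)=o(\sigma s)$. In this case $s(t+s/2)=s/2+o(s)>0$, so that $t+s/2<\tau$, and we can repeat the argument from time $t+s/2$.

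Starting from a time with $t+s\le2$, the condition $t+s\le3$ is preserved, because the errors form a geometric series. If $c_0>0$ the iteration stops. If $c_0=0$ the times converge to $\tau$, because $\A\le\sigma s^2\to0$. Notice that $X(\{d=\tau\})=0$, since $\nu=\n$ there. In both cases we conclude that $X(3)-X(t)=o(\sigma v)$.

This applies to $t=0$. It gives $t+s(t)=1+o(1)$ for all $t$, and hence it applies to every $t<\tau$. Since $s>0$ on $[0,\tau[$, we have $\tau<3$. Now $s(\tau)=-S(\tau)/\sigma\le0$, and $s$ has only upward jumps. Thus $s(\tau)=S(\tau)=0$. By (\ref{sdef}), $\tau=t+s(t)+o(v(t))$, so that $v=(1+o(1))w$. The remaining estimates follow from (\ref{lam}) and (\ref{star}).\qed

\section{Trading length for area}\label{s:4}

We now compare $F$ with sets that may violate the constraint by an amount $q(t)$. The violation can be repaired at a cost close to $\int q\,dt$. When $q$ is negative, the same formula gives a gain.

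\begin{lemma}\label{l:41}
For every $\omega\in\,]0,1[$ there is $\omega'>0$ such that the following holds when $\kappa\le\omega'$. Let $t_0\in[0,\tau]$, with $r\doteq w(t_0)>0$. Let $R_0\subset G\subset\{d\le\tau\}$ be a set of finite perimeter which coincides with $F$ in $\{d<t_0-2r\}$. Let $q:\R\to\R$ vanish for $t<\max\{0,t_0-2r\}$ and have total variation $Q$. Assume that
\[
\vp_G(t)\le\sigma t+q(t)\qquad\hbox{for }0\le t\le\tau,
\]
and that the three numbers $Q$, $\ m_2(G\triangle F)/r$, $\ X_G(3)-X_F(3)$ are at most $\omega'\sigma r$. Then
\begin{equation}\label{price}
\F(F)\le\F(G)+\int_0^\tau q(t)\,dt+\omega rQ .
\end{equation}
\end{lemma}

\noindent{\bf Proof. 1.} It suffices to obtain the error $C\omega rQ$. In this proof $\omega$ is fixed, and $o(1)$ tends to zero with $\omega'$.

If $t_0\ge4r$, by Lemma~\ref{l:33} there is a time in $]t_0-4r,t_0-3r[$ where $\lambda\le C\sigma r$. Applying (\ref{per}) from that time on, we can choose a slice $t_1\in\,]t_0-3r,t_0-2r[$ such that
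\[
N_G(t_1)=o(\sigma),\qquad\lambda_G(t_1)=\sigma(\tau-t_1)+o(\sigma r).
\]
If $t_0<4r$, we take $t_1=0$ and use the whole of $\partial R_0$ as the slice. The same relations hold, because in this case $\tau\le5r$. In both cases $P(G;\{d\ge t_1\})\le C\sigma r$, and
\begin{equation}\label{small}
\int_{t_1}^\tau N_G=o(\sigma r),\qquad\int_{t_1}^\tau|\lambda_G-\sigma(\tau-t)|\,dt=o(\sigma r^2).
\end{equation}

\step2 Write $q=q_+-q_-$, where $q_\pm$ are the positive and negative variations. For $t\ge t_1$ define
\[
\sigma\zeta(t)\doteq\omega Q+\frac1{\omega r}\int_0^{\omega r}\bigl[q_+(t+t')-q_-(t-t')\bigr]\,dt'.
\]
Then $\zeta(t_1)\ge0$, and
\[
\sigma\zeta\ge q+\omega Q,\quad|\zeta|\le\frac{2Q}\sigma,\quad|\zeta'|\le\frac Q{\omega\sigma r}=o(1),\quad
\int_{t_1}^\tau\sigma\zeta\le\int_0^\tau q+C\omega rQ .
\]
Let $G'$ be obtained from $G$ as follows. We keep the part below $t_1$, apply the map $(x,y)\mapsto(x,y+\zeta(y))$ to the part above $t_1$, and fill the gap by prolonging the slice along the rays. Since $\psi$ is 1-Lipschitz in $\nu$, for $t\ge t_1$ we have
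\[
\vp_{G'}(t+\zeta(t))-\vp_G(t)\le N_G(t_1)\zeta(t_1)+\int_{t_1}^\tau N_G|\zeta'|+C\kappa\|\zeta\|_\infty\,\sigma r=o(Q).
\]
Hence $\vp_{G'}(t+\zeta(t))\le\sigma(t+\zeta(t))$. In the gap the constraint holds as well, because $N_G(t_1)\le\sigma$. Thus $G'$ is a competitor for (RP1).

\step3 By (\ref{small}) and an integration by parts,
\[
m_2(G')-m_2(G)=\lambda_G(t_1)\zeta(t_1)+\int_{t_1}^\tau\lambda_G\,\zeta'+o(rQ)=\int_{t_1}^\tau\sigma\zeta+o(rQ).
\]
Moreover $c_0[\vp_{G'}(3)-\vp_G(3)]\le o(rQ)$, because $c_0\le r$. The inequality $\F(F)\le\F(G')$ now gives (\ref{price}).\qed

\section{Regularity of relaxed minimizers}\label{s:5}

We use the following result of \cite{ACMM}. For a planar set $F$ of finite area and perimeter, $\partial^*F$ is, up to a null set, a countable union of rectifiable Jordan curves. Their lengths add up to $P(F)$, and each of them can be oriented so that its tangent is $\nu^\perp$. If $\Omega$ is the interior of one of these {\it boundary curves}, then one of the sets $F\cup\Omega$, $F\setminus\Omega$ has reduced boundary $\partial^*F\setminus\ov\Omega$. We call this operation {\it removing} the curve. If the curve lies in a disc of radius less than $\rho$, its removal preserves the inclusion $F\supset R_0$.

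\begin{lemma}\label{l:51}
There is a universal $\eta>0$ with the following property. Let $F\supset R_0$, let $z_0$ be in the support of $D{\bf 1}_F$, and let $B=B(z_0,r/2)\subset\{|d|<\rho/2\}$, with $\kappa r\le\eta$. Assume that $X_F(B)\le\eta r$, and that $B$ contains no boundary curve. Then at least one of the following holds.
\begin{itemize}
\item[(a)] Near $z_0$, in Cartesian coordinates with vertical axis $\n(z_0)$, the set $F$ is the subgraph of a semiconcave function. On its graph, $a>0$ and $|b|\le\delta/2$.
\item[(b)] There is a set $H\subset B(z_0,r/5)\setminus F$ of positive area, on which $d\le{\rm ess\,sup}_F\,d$, such that $G=F\cup H$ satisfies $\vp_G\le\vp_F$ and
\begin{equation}\label{fill}
\int_{\partial^*G\cap B}\Phi\le\int_{\partial^*F\cap B}\Phi-\frac5r\,m_2(H)\qquad\hbox{whenever }\psi\le\Phi\le1 .
\end{equation}
\end{itemize}
\end{lemma}

\noindent{\bf Proof. 1.} Use Cartesian coordinates $(z_1,z_2)$ as in (a), centered at $z_0$. By (\ref{exc}) and the divergence theorem, $P(F;B)\le Cr$. Therefore
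\begin{equation}\label{flat}
\int_{\partial^*F\cap B}(1-\nu_2)\le C\eta r,\qquad\int_{\partial^*F\cap B}|\nu_1|\le C\sqrt\eta\,r .
\end{equation}
Consider a maximal arc in $B$ of a boundary curve, which meets $B(z_0,r/4)$. Its endpoints lie on $\partial B$. By (\ref{flat}), its height varies by at most $C\sqrt\eta\,r$, and it moves backwards by at most $C\eta r$. Hence it crosses the whole strip $|z_1|\le r/4$.

If there were two such arcs, a.e.\ vertical line in the strip would contain two points with $\nu_2>0$, and hence a point with $\nu_2<0$ between them. This contradicts (\ref{flat}). There is thus a single arc $\Sigma$, and it passes through $z_0$. For $|z_1|\le r/8$, define the lower semicontinuous function
\[
g(z_1)\doteq\min\{z_2\,;\ (z_1,z_2)\in\Sigma\}.
\]
Then $|g|\le C\sqrt\eta\,r$, and the region $\{|z_1|\le r/8,\ -r/8\le z_2<g\}$ lies in $F$.

\step2 Take $x_1<x_2$ in $[-r/8,r/8]$. Let $p$ be the parabola with $p''=6/r$ that agrees with $g$ at $x_1$ and $x_2$. Assume that $|p'|\le\delta/4$ on $[x_1,x_2]$, and that $g<p$ at some point of this interval. We show that (b) holds, with
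\[
H=\{x_1<z_1<x_2,\ -r/8<z_2<p(z_1)\}\setminus F .
\]
This set has positive area, and the new boundary of $G$ lies on the parabola. Along the parabola $d$ is convex, which gives the required bound on $d$.

The unit field $\xi=(-p',1)/\sqrt{1+p'^2}$ takes values in ${\mathcal K}$, equals the normal of $G$ on the new boundary, and satisfies ${\rm div}\,\xi\le-5/r$. For a.e.\ $t$, the divergence theorem on $H\cap\{d<t\}$ yields
\[
\int_{\partial^*F\cap B\cap\{d<t\}}\Phi-\int_{\partial^*G\cap B\cap\{d<t\}}\Phi\ \ge\ \int_{H\cap\{d=t\}}\xi\cdot\n+\frac5r\,m_2(H\cap\{d<t\}).
\]
Since $\xi\cdot\n>0$, this proves (b).

\step3 If (b) fails, then $g\ge p$ for all parabolas as above with $|p'|\le\delta/4$. When $x_2-x_1=\eta^{1/4}r$, we automatically have $|p'|\le C\eta^{1/4}$. Hence $g(x')\ge g(x)-C\eta^{1/4}|x'-x|$ for nearby points $x,x'$ in $[-r/9,r/9]$. Thus $g$ is Lipschitz there, with constant $C\eta^{1/4}$. The slope condition then holds on all short intervals, so that $g-3z_1^2/r$ is concave. The graph of $g$ is a subarc of $\Sigma$. By (\ref{flat}), the rest of $\Sigma$ cannot return to $|z_1|<r/10$. This proves (a).\qed

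\begin{lemma}\label{l:52}
Let $c_0\le A$, let $\kappa$ be small, and let $F$ be a minimizer for {\rm(RP1)}. Then $F$ is the region below a Lipschitz normal graph over $\partial R_0$, on which $\psi=1$. Property {\rm(a)} holds at every boundary point $z_0$ with $w(d(z_0))>0$.
\end{lemma}

\noindent{\bf Proof.} Let $z_0=(x_0,t_0)$ be such a point. Put $r=w(t_0)$ and $B=B(z_0,r/2)$. Notice that $w\ge r/2$ on $B\cap\{d\le\tau\}$.

\step1 We first show that $X_F(B)\le\eta r$. Fix a small $\ell>0$. Over the component of $\partial R_0$ containing $x_0$, consider the wedge
\[
W\doteq\bigl\{(x,y)\,;\ y>\max\{0,\ t_0-2r+\ell|x-x_0|\}\bigr\},
\]
and let $G=F\setminus W$. The part of $W$ below height $\tau$ has width at most $6r/\ell$. The new boundary of $G$ has length at most $Cr/\ell$, and contributes at most $C\ell r$ to $X_G$.

Put $\Lambda=\lambda_F-\lambda_G\in[0,Cr/\ell]$ and $Y(t)=X_F(W\cap\{d\le t\})$. Let $t_*$ be the largest $t\le\tau$ with $w(t)\ge\ell^2r$. By (\ref{id}), for $\kappa$ small we have $\vp_G\le\vp_F+q$, where
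\[
q(t)=\begin{cases}0&\hbox{if }t<\max\{0,t_0-2r\},\\ \Lambda(t)-Y(t)+C\ell r&\hbox{if }\max\{0,t_0-2r\}\le t\le t_*,\\ Cr/\ell-Y(t_*)&\hbox{if }t>t_*.\end{cases}
\]
Apart from a curvature term, $\Lambda$ increases only at floors of $F\cap W$. By (\ref{exc}), the total variation of $q$ thus satisfies $Q\le C(r/\ell+Y(t_*))$. Moreover $Y(t_*)=o(\sigma r)$ by Lemma~\ref{l:33}, so that Lemma~\ref{l:41} applies.

The integrals of $\Lambda$ cancel, and $\tau-t_*\le\ell^2r$. Therefore
\[
0\le-\int_{W\cap\{d\le t_*\}}w\,dX_F+C\ell r^2+C\omega r\Bigl(\frac r\ell+Y(t_*)\Bigr).
\]
Choosing $\omega=c\ell^2$, the term containing $Y(t_*)$ is absorbed by the integral. Since $X_F$ vanishes on $\ov{R_0}$ and $B\setminus\ov{R_0}\subset W$, we get $X_F(B)\le C\ell r$. It now suffices to take $\ell$ small.

\step2 Suppose that $B$ contains a boundary curve, with interior $\Omega$. Let $G$ be obtained by removing it, and set $P_0=P(F;\ov\Omega)$ and $q=\vp_G-\vp_F$. Then $Q\le P_0\le Cr$ and $m_2(\Omega)\le rP_0$. By the divergence theorem, $|\int_{\partial^*F\cap\ov\Omega}a|\le C\kappa rP_0$. Hence (\ref{exc}) gives $X_F(\ov\Omega)\ge cP_0$. By (\ref{id}),
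\[
\F(G)-\F(F)+\int_0^\tau q=\int w\,d(K_G-K_F)-\int_{\ov\Omega}w\,dX_F\le-c\,rP_0 .
\]
For $\omega$ small, this contradicts (\ref{price}).

\step3 Suppose that (b) holds in Lemma~\ref{l:51}. Apply Lemma~\ref{l:41} with $Q=5m_2(H)/r$, taking $q=-Q$ for $t\ge t_0+r/4$ and $q=0$ before. Since $c_0+(\tau-t_0-r/4)_+\ge3r/4$, we obtain
\[
0\le m_2(H)-\bigl(\tfrac34-\omega\bigr)rQ<0,
\]
a contradiction. Hence (a) holds at $z_0$.

The remaining boundary points lie on $\{d=\tau\}$, where $\nu=\n$. Thus $a>0$ and $|b|\le\delta/2$ a.e.\ on $\partial^*F$. In the coordinates $(x,y)$, the function ${\bf 1}_F$ is therefore nonincreasing along a cone of directions around the $y$-axis. This means that $F$ is a Lipschitz subgraph.\qed

\begin{lemma}\label{l:53}
There are universal $\ve$ and $A$ such that, for $c_0>A$ and $\kappa$ small, every minimizer $F$ for {\rm(RP2)} has the following properties. Its boundary is a finite union of disjoint Lipschitz Jordan curves, which are smooth in $\{d>3\}$ and satisfy {\rm(a)} in $\{d\le6\}$. Moreover $D(F)=V(F)=0$ and $P(F)\le2\sigma$.
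\end{lemma}

\noindent{\bf Proof. 1.} Comparison with $\{d<2\}$ gives $P(F)\le2\sigma$. Let $G\supset R_0$, and assume that the oriented reduced boundaries of $F$ and $G$ agree outside a set $U$. Since $\G(F)\le\G(G)$, we have
\begin{equation}\label{quasi}
(1-3\ve)P(F;U)\le(1+3\ve)P(G;U)+m_2(G\triangle F)/c_0 .
\end{equation}
By the isoperimetric inequality, it follows that no boundary curve lies in a disc of radius $1/2$.

\step2 We claim that $X_F(B(z_0,1/2))\le\eta$ whenever $0\le d(z_0)\le6$, provided that $\ve$, $1/A$ and $\kappa$ are small. Otherwise, take a sequence of counterexamples along which these three numbers tend to zero. After rigid motions, the points $z_0$ stay bounded, the sets $R_0$ converge locally to the lower half plane, and $\n\to(0,1)$.

If $G\triangle F$ is compactly contained in a fixed disc $U$, the divergence theorem for $\n$ gives $P(G\cup R_0;U)\le P(G;U)+2\kappa\,m_2(U)$. Hence (\ref{quasi}) holds for all such $G$, with an additional error tending to zero. The usual compactness argument for almost minimizers \cite[Ch.~21]{M} now applies. Along a subsequence, the sets $F$ converge to a local perimeter minimizer in $\R^2$, and their perimeter measures converge weakly to that of the limit.

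A nonempty local perimeter minimizer in $\R^2$ is a half plane or the whole plane. Since the limit contains the lower half plane, its normal is $(0,1)$. Thus $\int(1-a)\to0$ on bounded sets, contradicting (\ref{exc}).

\step3 We apply Lemma~\ref{l:51} with $r=1$. The integrand of $P-\ve D$ lies between $\psi$ and 1. Hence (b) would give $\G(G)-\G(F)\le(1-5c_0)m_2(H)<0$. Therefore (a) holds in $\{d\le6\}$, and $D(F)=0$. In $\{d>3\}$ the set $F$ locally minimizes $m_2+c_0P$, so that its boundary is locally a circular arc. Thus $\partial F$ is a compact Lipschitz one-dimensional manifold.

\step4 Suppose that $V(F)>0$. Let $\chi$ be a cutoff function, equal to 1 on $[0,\rho/4]$ and to 0 beyond $\rho/2$, with $|\chi'|\le C\kappa$. For $h>0$ small, move $\partial F$ by the map $(x,y)\mapsto(x,y+h\chi(y))$. Lengths increase at most by a factor $1+C\kappa h$, and the area increases at most by $C\sigma h$. Since $\psi=1$ on $\partial F\cap\{d\le3\}$, the value of $V$ decreases by at least $\sigma h/2$. Hence $\G$ changes by at most
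\[
\sigma h\bigl(C+C\kappa c_0-\ve\gamma c_0/2\bigr).
\]
With $\ve$ fixed, this is negative if $A$ is large and $\kappa$ is small. Hence $V(F)=0$.\qed

\section{Proof of Theorem~\ref{t:1}}\label{s:6}

\noindent{\bf 1.} Let $G\supset R_0$ be a bounded open set with Lipschitz boundary, such that
\begin{equation}\label{geo}
m_1(\partial G\cap\{d\le t\})\le\sigma t\qquad\hbox{for all }t\ge0 .
\end{equation}
Then $\partial G$ is an admissible barrier, and $\J(\partial G)\le m_2(G)+c_0m_1(\partial G)$. By Lemmas~\ref{l:52} and~\ref{l:53}, the relaxed minimizers satisfy (\ref{geo}), and their relaxed cost equals $m_2+c_0P$. In view of Lemmas~\ref{l:21} and~\ref{l:22}, the minimum in {\bf (OP)} is therefore equal to the minimum in the relaxed problem.

Let $\Gamma$ be optimal, and put $E=R^\Gamma_\infty$. If $c_0>A$, Lemma~\ref{l:22} shows that $E$ agrees a.e.\ with a minimizer $F$ for (RP2), and that $\Gamma=\partial F$ up to a null set.

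If $c_0\le A$, the set $F$ constructed in Lemma~\ref{l:21} is a minimizer for (RP1). By Lemmas~\ref{l:33} and~\ref{l:52}, it is a Lipschitz subgraph of height $\tau\le2$. This gives (iii). By Lemma~\ref{l:21}, $\Gamma$ contains a.e.\ point of $\partial F$, and $T=d$ a.e.\ in $F\setminus R_0$. Since $\J(\Gamma)=\F(F)$, we deduce that $m_2(E\triangle F)=0$ and $c_0\,m_1(\Gamma\setminus\partial F)=0$. Moreover $\ov F\subset\ov{R^\Gamma(t)}$ for all $t>\tau$. Hence (\ref{adm}) and Lemma~\ref{l:33} yield
\[
m_1(\Gamma\cap\ov F)\le\sigma\tau=m_1(\partial F).
\]
Thus $\Gamma\cap\ov F=\partial F$ up to a null set, also when $c_0=0$.

In both cases, we claim that $E\subset\ov F$. Otherwise there is a nontrivial burned path outside $\ov F$. At a.e.\ point of this path, $\Gamma$ has zero density. Around such a point, the small circles that meet the path and avoid $\Gamma$ fill a set of positive area. They are burned, contradicting $m_2(E\setminus F)=0$. This proves (ii). It remains to show that $\partial F$ is ${\mathcal C}^1$ outside a finite set.

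\step2 Let $f$ be the restriction of $d$ to $\partial F$, regarded as a function of arc length, and let $\vp(t)=m_1(\{f\le t\})$. We call a level $t$ {\it saturated} if $\vp(t)=\sigma t$. These levels form a closed subset of $[0,2]$, containing 0.

In steps 2 and 3 we leave aside the level $\tau$ when $c_0=0$. At all other levels, $\partial F$ is locally a semiconcave graph. Hence the one-sided derivatives of $f$ exist and are the one-sided limits of $f'$. The derivative $f'$ can only jump downward. Its jumps are the corners of $\partial F$, and away from them the tangent is continuous.

At an unsaturated level, the local graph is convex. Otherwise we could cut off a small piece of $F$ along a chord. This would reduce both area and length, and preserve (\ref{geo}). In particular, there are no corners at unsaturated levels.

Call a level {\it transversal} if, at each of its points, the two one-sided derivatives of $f$ are nonzero and have the same sign. Such a level has finitely many points, and it contains no corner. Indeed, at a corner the slope $|f'|$ is smaller on the upper side than on the lower side. This would give $\vp'(t+)>\vp'(t-)$, which is impossible at a saturated level.

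\step3 Let $t_*$ be saturated. We show that only finitely many corners have level close to $t_*$.

Since $\vp(t)-\vp(t_*)\le\sigma(t-t_*)$ for $t>t_*$, the function $f$ enters each component of $\{f>t_*\}$ with slope at least $1/\sigma$. There are finitely many components. Otherwise they would accumulate, from one side, at a point where the corresponding one-sided limit of $f'$ is zero, contradicting the bound on the slopes. It follows that all levels slightly above $t_*$ are transversal.

If no one-sided derivative vanishes at level $t_*$, then this level is a finite set, and all levels slightly below are transversal. In this case we are done.

Otherwise, let a one-sided derivative vanish at a point $p$ of level $t_*$. On that side of $p$ we have $f\le t_*$ locally. Hence, for every neighborhood $U$ of $p$,
\begin{equation}\label{lump}
\frac{m_1(U\cap\{t<f\le t_*\})}{t_*-t}\to\infty\qquad\hbox{as }t\uparrow t_* .
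\end{equation}
In particular, the levels slightly below $t_*$ are unsaturated. A corner at level $t_*$ is either an endpoint of a component of $\{f>t_*\}$, or a local maximum of $f$. A corner of the second kind, different from $p$, could be cut off by a short chord. This would reduce area and length, and by (\ref{lump}) it would preserve (\ref{geo}). Hence there are finitely many corners at level $t_*$.

By compactness, the proof is complete if $c_0>0$. If $c_0=0$, there are finitely many corners below each level $t<\tau$.

\step4 From now on $c_0=0$. Each point of $\{f=\tau\}$ is the vertex of a fixed cone which lies in $F$ near that point. Since $\int_t^\tau\lambda\le\sigma(\tau-t)^2$ by Lemma~\ref{l:33}, the set $\{f=\tau\}$ is finite. If all levels slightly below $\tau$ are unsaturated, we are done. Otherwise, let $t_1<\tau$ be a saturated level, as close to $\tau$ as we wish. The set $\{f>t_1\}$ has length $\sigma(\tau-t_1)$. In this step, constants may depend on $\sigma$ and on the ${\mathcal C}^3$ norm of $\partial R_0$.

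We claim that $f'$ does not vanish at any unsaturated level in $]t_1,\tau[$. Suppose that $f'(p)=0$, where $t=f(p)$ is such a level. Let $t_2\geq t_1$ be the last saturated level below $t$, and let $I$ be the component of $\{f>t_2\}$ containing $p$. At the left end of $I$ the slope is at least $1/\sigma$. At unsaturated levels the wall is convex, so its angle with the level curves of $d$ decreases at most at the rate $2\kappa$. Hence, if $\tau-t_1$ is small, $f$ increases from the left end with slope at least $1/(2\sigma)$, up to a point $p_1$ slightly above level $t$.

Replace $p$ by a minimum point of $f$ on $[p_1,p]$. We still have $f'(p)=0$, and the level $t_0=f(p)\in\,]t_2,t]$ is unsaturated. There is now a point $p_0<p_1$ such that
\[
f(p_0)=t_0,\qquad f'(p_0)\ge\frac1{2\sigma},\qquad f\ge t_0\quad\hbox{on }[p_0,p].
\]

Let $x$ now denote arc length on $\{d=\tau\}$, so that $j-1$ and $\partial_xj$ are $O(\tau-y)$. Put $r=\tau-t_0$. We deform $\partial F$ by the map $(x,y)\mapsto(x+h\phi(x),y)$. Here $\phi=1$ over $[p_0,p]$, and $\phi$ drops linearly to zero over two very short adjacent arcs. To first order in $h$, the changes are as follows.
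\begin{itemize}
\item As the two arcs shrink, their total change in length tends to
\[
h\bigl(\sqrt{1-f'(p_0)^2}-1+O(r)\bigr)\le h\Bigl(-\frac1{8\sigma^2}+O(r)\Bigr).
\]
\item The length of any part of $[p_0,p]$ changes by $O(hr)$.
\item The area changes by $O(hr^2)$, provided that the two arcs are short enough.
\end{itemize}
Near the level $t_0$ the constraint is not saturated, so it still holds for $h$ small. Hence, if $\tau-t_1$ is small, Lemma~\ref{l:41} applies to the deformed set with $Q=h/(10\sigma^2)$, taking $q=-Q$ for $t\ge t_0+r/2$ and $q=0$ before. It gives
\[
0\le O(hr^2)-\bigl(\tfrac12-\omega\bigr)rQ .
\]
This is false for $r$ small, and the claim follows.

\step5 On each of the finitely many components of $\{f>t_1\}$, the function $f$ is first nondecreasing and then nonincreasing. Otherwise, for some $t\in\,]t_1,\tau[$, a component of $\{f>t\}$ would have an endpoint which is a local minimum of $f$. There $f'=0$. By step 3 the level $t$ would be unsaturated, contradicting step 4.

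Let $t\in\,]t_1,\tau[$ be saturated, and different from the finitely many maximum values of $f$ on these components. By step 3, $f$ enters $\{f>t\}$ with nonzero slope. Since $f'$ can only jump downward, the slope on the lower side is nonzero as well, with the same sign. By monotonicity there are no other points at level $t$. Hence this level is transversal, and contains no corner.

Thus the corners above level $t_1$ lie on finitely many levels, and each of these contains finitely many of them. This completes the proof.\qed

\end{document}
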